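\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{ex}{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}
\title{Meromorphic Trivializations of Holomorphic Gerbes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which holomorphic gerbes and higher gerbes on a Stein manifold have a meromorphic trivialization. They are exactly those that come from the normalization of a divisor, and exactly those whose topological class satisfies a condition in complex cobordism. For ordinary gerbes the condition says that the Dixmier--Douady class is pulled back from the special unitary group. The condition is necessary on every complex manifold. We also show that every holomorphic gerbe on a complex surface is meromorphically trivial, even if the surface contains no curves, and that this fails in dimension three.
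\end{abstract}
\maketitle
{\tiny \tableofcontents}

\section{Introduction}
Throughout, $X$ is a connected complex manifold of dimension $n$ with its classical topology, and all manifolds and complex spaces are second countable. Write $\cO^\times$ and $\cM^\times$ for the sheaves of invertible holomorphic and meromorphic functions, and $\cD=\cM^\times/\cO^\times$ for the sheaf of divisors. For $p\ge1$ there is an exact sequence
\begin{equation}\label{eq:les}
H^{p-1}(X,\cD)\stackrel{\delta}{\to}H^p(X,\cO^\times)\to H^p(X,\cM^\times).
\end{equation}
A class $\alpha$ in the middle group is a line bundle if $p=1$, a gerbe if $p=2$, and a higher gerbe otherwise. It has a topological class $c(\alpha)\in H^{p+1}(X,\Z)$. We call $\alpha$ {\it meromorphically trivial} if its image in $H^p(X,\cM^\times)$ is trivial. For a divisor $D$ with normalization $\tilde D$, Ballico and Ben-Bassat \cite{BB} constructed an injective map
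\[B:H^{p-1}(\tilde D,\Z)\to H^{p-1}(X,\cD).\]
We say that $\alpha$ {\it comes from a divisor} if $\alpha=\delta B(a)$ for some, possibly reducible, $D$ and some $a$.

For line bundles these two properties are the same, and they always hold on a Stein manifold. We ask which gerbes have them. The answer involves the group
\[T^{p+1}(X)\subset H^{p+1}(X,\Z)\]
of all Gysin images $f_*a$, where $Y$ is a smooth stably complex manifold of real dimension $2n-2$, the map $f:Y\to X$ is smooth and proper, and $a\in H^{p-1}(Y,\Z)$. This group depends only on the homotopy type of $X$ (subsection \ref{Top}).

\begin{thm}\label{main}
Let $X$ be Stein, $p\ge1$ and $\alpha\in H^p(X,\cO^\times)$. The following are equivalent.

\quad (a) $\alpha$ is meromorphically trivial.

\quad (b) $\alpha$ comes from a divisor.

\quad (c) $c(\alpha)\in T^{p+1}(X)$.

\noindent The implication (a)$\Rightarrow$(c) holds on every complex manifold.
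\end{thm}

No finiteness is assumed of the topology of $X$. For gerbes, (c) says that $c(\alpha)$ is the pullback of a generator of $H^3(SU,\Z)$ by a continuous map $X\to SU$. Every gerbe on a Stein manifold of dimension at most five therefore comes from a divisor. In dimension six there is a gerbe of order two with no meromorphic trivialization (subsection \ref{Explicit}).

Outside the Stein case we prove the following two results.

\begin{thm}\label{top}
Suppose that $X$ is compact or that $n=2$. Then the map $H^p(X,\cO^\times)\to H^p(X,\cM^\times)$ is trivial for all $p\ge n$.
\end{thm}

\begin{thm}\label{local}
If $1\le p<n$, there are a domain $X\subset\C^n$ and a class $\alpha\in H^p(X,\cO^\times)$ with $c(\alpha)=0$, no positive power of which is meromorphically trivial.
\end{thm}

Thus (c) does not imply (a) in general. Neither does (a) imply (b), and this answers a question of \cite{BB} (subsection \ref{Question}).

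\subsection{Comparison to other works}
The construction of meromorphically trivialized gerbes from divisors is due to Brylinski \cite{Br}. Chen, Kerr and Lewis \cite{CKL} showed that $\cM^\times$ need not be acyclic on a projective manifold, and \cite{BB} obtained many more non-vanishing results from the map $B$. It is observed in \cite{BB} that gerbes on a generic torus cannot come from divisors. These papers do not determine the image of $\delta$ or of $\delta B$.

On a projective manifold, the classes pushed forward from resolutions of divisors are said to have strong coniveau at least one. Benoist and Ottem \cite{BO} found topological obstructions to this property, in the tradition of Atiyah--Hirzebruch \cite{AH} and Totaro \cite{To}. Our proof of (a)$\Rightarrow$(c) shows that such obstructions apply to all meromorphic trivializations, including those supported on no global divisor. Example \ref{milnor} uses their method.

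The main work lies in (c)$\Rightarrow$(b). Earlier realization theorems on Stein manifolds concern fundamental classes of analytic cycles, with rational coefficients \cite{CG} or in the top degree \cite{FSS}. Here we must construct a hypersurface together with an integral class of arbitrary degree on its normalization. The recent papers \cite{BH} and \cite{Be} study the Brauer group and the \'etale cohomology of the ring $\cO(X)$, which is a different problem. We follow the exhaustion scheme of Oka theory \cite{F} and use a theorem of Forstneri\v c and Ritter \cite{FR}. The gluing in Lemma \ref{bump} adapts the gluing of sprays of Gromov and Forstneri\v c to unfoldings of finite maps. Lemma \ref{handle} is in the spirit of Segal's theorem on spaces of rational functions \cite{Sg}.

\section{The Main Technical Tools}

\subsection{Pieces of Hypersurfaces and the map $B$}
Let $L$ be a normal complex space of pure dimension $n-1$, and let $f:L\to X$ be holomorphic with discrete fibers. We do not assume that $f$ is proper. A section of $f_!\Z$ over $U$ is a locally constant function on $f^{-1}(U)$ whose support is proper, and hence finite, over $U$. Pushing it forward as a cycle defines a map of sheaves $f_!\Z\to\cD$. Since the fibers are discrete, $R^if_!\Z=0$ for $i>0$. We obtain
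\[B_f:H^j_\Phi(L,\Z)=H^j(X,f_!\Z)\to H^j(X,\cD),\]
where $\Phi$ is the family of closed subsets of $L$ which are proper over $X$. If $f$ is the normalization of a divisor $D$, then $f_!\Z$ is the sheaf $\cD_D$ of divisors supported on $D$, and $B_f$ is the map $B$ of \cite{BB}. For $a\in H^j_\Phi(L,\Z)$, let $f_*a\in H^{j+2}(X,\Z)$ be the Poincar\'e dual of the image of $a\cap[L]$ in the Borel--Moore homology of $X$.

\begin{lemma}\label{pieces}
(i) Every class in $H^j(X,\cD)$ equals $B_f(a)$ for some $L$, $f$ and $a$.

(ii) We have $c(\delta B_f(a))=f_*a$, up to a universal sign which we suppress.
\end{lemma}

{\bf Proof.}
(i) Represent the class by a \v Cech cocycle on a countable cover. The supports of its entries form a countable family of hypersurfaces $V_\lambda$ in open subsets of $X$. Let $L$ be the set of pairs $(x,\Gamma)$, where $\Gamma$ is an irreducible component of the germ at $x$ of some $V_\lambda$. The normalizations $\tilde V_\lambda$ inject into $L$, cover it, and overlap along open subsets. This makes $L$ a normal complex space. It is Hausdorff, because two different germs at $x$ give different points in the normalization of their union. For the projection $f:L\to X$, the map $f_!\Z\to\cD$ is injective on stalks, and the cocycle takes values in its image.

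(ii) The two sides are induced by morphisms $f_!\Z\to\Z_X[2]$ in the derived category. By Verdier duality such morphisms correspond to elements of $H^{BM}_{2n-2}(L,\Z)$, that is, to one integer for each component of $L$. These integers can be computed on small open subsets which $f$ embeds as smooth hypersurfaces. There the assertion is that the Chern class with supports of a smooth divisor is its Thom class.
\hfill $\Box$

\subsection{Topological Classes of Meromorphically Trivial Gerbes}\label{Top}
Fix $j\ge0$ and put $K=K(\Z,j)$. A {\it cycle} on $X$ will mean a smooth stably complex manifold $Y$ of real dimension $2n-2$, with a proper smooth map $f:Y\to X$ and a continuous map $\kappa:Y\to K$. Its class is $f_*a$, where $a\in H^j(Y,\Z)$ is classified by $\kappa$. Cobordisms are defined in the same way over $X\times[0,1]$, and they preserve the class. By the Pontryagin--Thom construction (see \cite{Q}),
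\begin{equation}\label{eq:T}
T^{j+2}(X)=\operatorname{im}\big[(MU\wedge K_+)^2(X)\to H^{j+2}(X,\Z)\big],
\end{equation}
where the map is induced by the Thom class of $MU$ times the fundamental class of $K$. Formula (\ref{eq:T}) defines $T^{j+2}$ for all CW complexes, and shows that it is a subgroup preserved by pullback.

\begin{prop}\label{necessary}
If $\alpha\in H^p(X,\cO^\times)$ is meromorphically trivial, then $c(\alpha)\in T^{p+1}(X)$.
\end{prop}

{\bf Proof.}
By (\ref{eq:les}) and Lemma \ref{pieces}, $c(\alpha)=f_*a$ with $a\in H^{p-1}_\Phi(L,\Z)$. Pulling $a$ back to a resolution of singularities $L'\to L$ does not change its pushforward to $X$. The support of the pullback lies in the interior of a closed codimension zero submanifold with boundary $W\subset L'$ which is proper over $X$. So $c(\alpha)$ is the pushforward of a class in $H^{p-1}(W,\partial W;\Z)$. The double $Y=\partial(W\times[0,1])$ is stably complex and proper over $X$. Extending the class by zero to the second copy of $W$ gives the required cycle.
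\hfill $\Box$

\subsection{Exhaustion and Approximation}\label{Tools}
We will use the following known results.

\smallskip
{\bf (A)} (Forstneri\v c--Ritter \cite{FR}.) Let $n>1$, let $C\subset\C^n$ be compact and convex, and let $Q$ be a holomorphically convex compact subset of a Stein manifold $S$ with $\dim S<n$. Let $f$ be a holomorphic map from a neighborhood of $Q$ to $\C^n$ with $f(\partial Q)\cap C=\emptyset$. Then $f$ is a uniform limit on $Q$ of proper holomorphic maps $g:S\to\C^n$ with $g(S\setminus Q)\cap C=\emptyset$.

\smallskip
{\bf (B)} (\cite[\S\S5.7, 5.8, 5.10]{F}.) Let $A\subset A'$ be regular compact sublevel sets of a strictly plurisubharmonic function with no critical points between them. We call $A'$ a {\it noncritical extension} of $A$. It is obtained from $A$ by attaching finitely many {\it convex bumps}. A convex bump on $A$ is a compact set $H$ such that $(A,H)$ is a strongly pseudoconvex Cartan pair, and $H$ and $C=A\cap H$ are non-empty and convex in a holomorphic chart around $H$. In a domain of $\C^n$, the sets $A$ and $A\cup H$ are then smoothly bounded and have bases of Stein neighborhoods. There are arbitrarily small open neighborhoods $A_0\supset A$ and $H_0\supset H$ with bounded linear operators
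\[\Lambda_A:H^\infty(A_0\cap H_0)\to H^\infty(A_0),\qquad \Lambda_H:H^\infty(A_0\cap H_0)\to H^\infty(H_0)\]
such that $u=\Lambda_Au-\Lambda_Hu$. Here $H^\infty$ denotes bounded holomorphic functions.

\smallskip
{\bf (C)} (\cite[\S\S3.8, 3.10, 3.11, 5.11]{F}.) A pseudoconvex domain has a strictly plurisubharmonic Morse exhaustion $\rho$, with its minimum at any prescribed point and with distinct critical values, which has the following property. Let $t_*$ be a critical value other than the minimum, and let $t<t_*$. Then there are a regular value $t_1\in(t,t_*)$ and a compact totally real disc $E$, possibly a point, attached to $A=\{\rho\le t_1\}$ such that:
\begin{itemize}
\item every neighborhood of $A\cup E$ contains a compact neighborhood of $\{\rho\le t\}$ which has a noncritical extension containing $\{\rho\le t_2\}$ for some $t_2>t_*$;
\item every continuous function on $A\cup E$ which is holomorphic near $A$ is a uniform limit on $A\cup E$ of functions holomorphic near $A\cup E$.
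\end{itemize}

\smallskip
{\bf (D)} (Tougeron \cite{Tg}.) Let $\ell\le r$. The $d$-jets of holomorphic germs $(\C^\ell,0)\to(\C^r,0)$ with a non-isolated zero lie in an algebraic set whose codimension tends to infinity with $d$.

\smallskip
In the next lemma a polynomial on $\R^m\times\C^i$ means a complex polynomial in the real coordinates $b$ and the complex coordinates $z$.

\begin{lemma}\label{poly}
Let $Z\subset\R^m\times\C^i$ be compact, with finite fibers over $\R^m$.

(i) Every continuous function on $Z$ is a uniform limit of polynomials.

(ii) A function $\phi$ which is continuous and holomorphic in $z$ near $Z$ is a uniform limit of polynomials on some compact neighborhood $Q$ of $Z$.
\end{lemma}

{\bf Proof.}
A finite set has arbitrarily small polynomially convex compact neighborhoods. So in (ii), each $b$ has a compact neighborhood $V$ such that the part of $Z$ over $V$ lies in $V\times\Int R$, where $R$ is polynomially convex and $\phi$ is holomorphic in $z$ near $V\times R$. Cover the projection of $Z$ by the interiors of finitely many such $V$. Choose $Q$ so small that each of its fibers lies in a corresponding $R$.

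The approximation is now possible on each single fiber, by interpolation in (i) and by the Oka--Weil theorem in (ii). By compactness, an approximation on one fiber remains valid on nearby fibers. Patch with a partition of unity in $b$, and apply the Weierstrass theorem to the coefficients.
\hfill $\Box$

\section{Producing Divisors With Prescribed Topology}
In this section $\Omega\subset\C^n$ is a pseudoconvex domain and $n\ge2$. Our aim is the following result.

\begin{thm}\label{realize}
Let $j\ge0$, $\xi\in T^{j+2}(\Omega)$ and $x_0\in\Omega$. There are a complex manifold $Y$ of dimension $n-1$, a finite holomorphic map $f:Y\to\Omega$ whose image misses $x_0$, and a class $a\in H^j(Y,\Z)$ such that $f_*a=\xi$.
\end{thm}

We start with a smooth cycle and make it holomorphic over larger and larger sets. A cycle $(Y,f,\kappa)$ is {\it holomorphic over} an open set $U$ if $f^{-1}(U)$ has a complex structure which induces the stable complex structure, and for which $f$ is holomorphic with finite fibers. If $U$ is Stein, then so is $f^{-1}(U)$.

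A cobordism from $Y$ to $Y'$ is {\it $\epsilon$-small over} a compact set $M$ if the following holds. Its part over $M\times[0,1]$ lies in an open subset $Y^\circ\times[0,1]$, on which its two maps have the form $(f_t(y),t)$ and $\kappa(y)$, with $|f_t-f_0|<\epsilon$. Moreover $Y^\circ$ lies in the holomorphic parts of $Y$ and $Y'$ and gets the same complex structure from both. A concatenation of finitely many cobordisms which are sufficiently small over $M$ is as small as we like over a given compact subset of $\Int M$.

\begin{lemma}\label{bump}
Let $H\subset\Omega$ be a convex bump on $A\subset\Omega$, let $M\subset\Int A$ be compact, and let $\epsilon>0$. A cycle which is holomorphic near $A$ is cobordant to one which is holomorphic near $A\cup H$, by a cobordism which is $\epsilon$-small over $M$.
\end{lemma}

{\bf Proof.}
Let $(Y,f,\kappa)$ be holomorphic over a Stein neighborhood $U$ of $A$. Choose an open set $U_1$ with $A\subset U_1\Subset U$, and let $V\subset\Omega$ be the chart around $H$. Choose compact sets $C_1,C_2,C_3\subset U_1\cap V$, convex in the chart, so that each of $C=A\cap H$, $C_1$, $C_2$ lies in the interior of the next. Choose $A_0\Subset U_1$ and $H_0\Subset V$ as in (B), with $C_0=A_0\cap H_0\Subset\Int C_1$. Fix smaller open neighborhoods $A_1\Subset A_0$ of $A$ and $H_1\Subset H_0$ of $H$. By Cartan's Theorem A there is a column $e=(e_1,\dots,e_m)$ of holomorphic functions on $f^{-1}(U)$ which generate $f_*\cO$ over $C_2$. It is bounded on $f^{-1}(U_1)$.

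\quad (a) {\it A finite map over the bump.} Apply (A) in the chart to $S=f^{-1}(\Int C_3)$, $Q=f^{-1}(C_2)$ and the convex set $C_1$. Components of $S$ which miss $Q$ may be discarded. Restrict the resulting proper map to the preimage of $V$. We get an open set $S_g$ with $Q\subset S_g\subset S$ and a proper holomorphic map $g:S_g\to V$, as close to $f$ on $Q$ as we like, with
\begin{equation}\label{eq:avoid}
g^{-1}(C_1)\subset Q.
\end{equation}
From now on we use the linear coordinates of $\Omega$. A quantity is called small if it tends to zero with $\sup_Q|g-f|$. The important point is that the bound for $e$ on $S_g$ does not depend on $g$.

\quad (b) {\it The transition.} Let $s$ be an $n\times m$ matrix, and put
\[F(y,s)=(f(y)+se(y),s),\qquad P=\Int C_1\times\{|s|<r\}.\]
Let $\mathcal Y$ be the set of $(y,s)$ with $y\in\Int Q$ and $F(y,s)\in P$. Fix $r>0$, independently of $g$, so that $F:\mathcal Y\to P$ is finite and $e$ generates $F_*\cO$. This is possible because $f(\partial Q)$ misses $C_1$, and by Nakayama's lemma along the compact set $C_1\times\{0\}$. By Cartan's Theorem B and the open mapping theorem,
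\begin{equation}\label{eq:gamma}
g(y)-f(y)=\gamma(F(y,s))\,e(y)\qquad\text{on }\mathcal Y,
\end{equation}
for a holomorphic matrix $\gamma$ on $P$ which is small on compact sets. By the Cauchy estimates, $u\mapsto\gamma(x,\Lambda_Au(x))$ is a contraction of a ball about $0$ in $H^\infty(C_0)^{n\times m}$. Its fixed point gives small holomorphic matrices $s_A=\Lambda_Au$ on $A_0$ and $s_H=\Lambda_Hu$ on $H_0$ with
\begin{equation}\label{eq:split}
s_A(x)-s_H(x)=\gamma(x,s_A(x))\qquad(x\in C_0).
\end{equation}

\quad (c) {\it Gluing.} Put
\begin{align*}
Y_A&=\{(x,y)\in A_0\times f^{-1}(U_1): x=f(y)+s_A(x)e(y)\},\\
Y_H&=\{(x,y)\in H_0\times S_g: x=g(y)+s_H(x)e(y)\}.
\end{align*}
The correction terms are uniformly small, so $Y_A\to A_0$ and $Y_H\to H_0$ are proper. Their fibers are compact analytic subsets of the Stein manifold $f^{-1}(U)$, hence finite. The $x$-derivatives of the correction terms are small on a fixed neighborhood of $\overline{A_1}$, respectively $\overline{H_1}$. There each equation has at most one solution $x$ for a given $y$, and the projection to $y$ is an open embedding of complex manifolds.

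We claim that $Y_A$ and $Y_H$ coincide over $A_1\cap H_1$. Let $(x,y)\in Y_A$ with $x\in C_0$. Then $f(y)$ is close to $x$, so $(y,s_A(x))\in\mathcal Y$. By (\ref{eq:gamma}) and (\ref{eq:split}),
\[g(y)-f(y)=(s_A(x)-s_H(x))e(y),\]
and so $(x,y)\in Y_H$. Conversely, let $(x,y)\in Y_H$ with $x\in A_1\cap H_1$. Then $g(y)\in C_1$, so $y\in Q$ by (\ref{eq:avoid}), and $f(y)$ is close to $x$. The contraction principle gives $x'\in C_0$ close to $x$ with $(x',y)\in Y_A$. By the first part $(x',y)\in Y_H$, so $x'=x$. This proves the claim.

The two pieces therefore glue to a complex manifold $Y'$ with a finite map $f':Y'\to U'=A_1\cup H_1$. Projection to $y$ is a local biholomorphism $\pi:Y'\to Y$, and $\kappa\pi$ makes $Y'$ a holomorphic cycle on $U'$.

\quad (d) {\it The cobordism.} Over $A_1$ the map $\pi$ is injective and $f'-f\pi$ is small. By the contraction principle, the image of this part of $Y'$ contains the preimage under $f$ of a fixed neighborhood of $A$. Using a cutoff function, we deform $f$ by a small homotopy so that the cycles $Y$ and $Y'$ coincide over a neighborhood $U''$ of $A$.

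By convexity, $A$ is a strong deformation retract of $A\cup H$. Hence there are a neighborhood $U_2\subset U'$ of $A\cup H$ and a smooth homotopy $h_t:U_2\to U'$ from the inclusion to a map into $U''$, stationary near $A$. Make it transverse to $f$ and $f'$, without changing it at $t=0$ or near $A$. Pullback gives cobordisms from $Y|_{U_2}$ to $h_1^*Y=h_1^*Y'$, and from there to $Y'|_{U_2}$. Their concatenation is a product near $A$. Let $\chi:\Omega\to[0,1]$ have compact support in $U_2$ and equal $1$ near $A\cup H$. Pull the concatenation back by $(x,t)\mapsto(x,t\chi(x))$, made transverse where $0<\chi<1$, and extend it as a product outside $U_2$. Together with the small homotopy, this is the required cobordism.
\hfill $\Box$

\begin{lemma}\label{handle}
Let $A$ and $E$ be as in (C), let $M\subset\Int A$ be compact, and let $\epsilon>0$. A cycle which is holomorphic near $A$ is cobordant to one which is holomorphic near $A\cup E$, by a cobordism which is $\epsilon$-small over $M$.
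\end{lemma}

{\bf Proof.}
Put $S=A\cup E$. Let $(Y,f,\kappa)$ be holomorphic over an open sublevel set $U\supset A$. We will shrink $U$ finitely many times without comment.

\quad (a) {\it Equations for $Y$.} Write the stable normal bundle of $Y$ as the image of a smooth idempotent matrix $\Pi_0$ on $Y$ of constant rank, holomorphic over $U$. Choose a smooth map $e'$ from $Y$ to a complex vector space, holomorphic over $U$, so that
\[(f,\Pi_0,e'):Y\to\Omega\times\C^N\]
is an embedding and $N$ is large. The idempotent matrices of a given rank are a holomorphic retract of a neighborhood. So on an open set $\Theta\subset\C^N$ containing the image of $Y$ there is a holomorphic idempotent $\Pi(z)$ which restricts to $\Pi_0$. Adding an identity block, we may assume that $\cE=\operatorname{im}\Pi$ has rank $N+1$.

As $N$ is large, the stable complex structure of $Y$ is induced by an isomorphism of its normal bundle with $\cE|_Y$, complex linear over $U$. By the Oka--Grauert principle we may take it holomorphic over $U$. Choose a tubular neighborhood $\cN\subset\Omega\times\Theta$ of $Y$ which is holomorphic over $U$ (Docquier--Grauert), with retraction $q:\cN\to Y$. We obtain a smooth section $\phi$ of $\cE$ on $\cN$, holomorphic over $U$ and transverse to zero, whose zero set is the stably complex manifold $Y$.

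Any section transverse to zero which equals $\phi$ outside a compact subset of $\cN$ defines a cycle, with the map $\kappa q$ to $K$. The linear homotopy of sections, made transverse, is a cobordism from $Y$ to this cycle. So we are free to change $\phi$ on compact sets.

\quad (b) {\it Making $\phi$ holomorphic in $z$.} Let $Z$ denote the compact set of zeros over $S$ of the current section $\phi$. For $0\le i\le N$ consider the condition
\begin{itemize}
\item[$(P_i)$] $\phi$ is holomorphic in $z_1,\dots,z_i$ near $Z$, and the projection of $Z$ to the variables $(x,z_{i+1},\dots,z_N)$ has finite fibers.
\end{itemize}
Condition $(P_0)$ is vacuous. For $i<N$ we pass from $(P_i)$ to $(P_{i+1})$ without changing $\phi$ over a neighborhood of $A$. Transversality is not required in this step.

By Lemma \ref{poly}(ii), on a compact neighborhood $Q\subset\cN$ of $Z$ we can approximate $\phi$ by maps $\Psi_0(x,z,\bar z_{i+1})$, where $\Psi_0(x,z,w)$ is a real polynomial map which is holomorphic in $(z_1,\dots,z_{i+1},w)$. Fix an open set $Q'$ with $Z\subset Q'\Subset\Int Q$, and a cutoff function $\lambda$ supported in $Q$ and equal to $1$ on $Q'$. There is $\eta>0$ such that $|\phi|\ge\eta$ on the part of $Q\setminus Q'$ over $S$. Let $\chi(x)$ be a cutoff function which vanishes near $A$, with $1-\chi$ compactly supported in $U$. Put
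\[\Psi(x,z,w)=(1-\chi(x))\,\phi(x,z)+\chi(x)\,\Pi(z)\Psi_0(x,z,w).\]
This section is holomorphic in $(z_1,\dots,z_{i+1},w)$ on $\cN\times\C$.

The number of these variables is $i+2\le N+1=\operatorname{rank}\cE$. Add to $\Psi_0$ a small polynomial of degree at most $d$ in them. At every point where $\chi>0$, this varies the $d$-jet of $\Psi$ in these variables submersively. Take $d$ so that the codimension in (D) exceeds the dimension of $\cN\times\C$. By Sard's theorem, for a generic choice, $\Psi$ has only isolated zeros in $(z_1,\dots,z_{i+1},w)$ for {\it every} value of $(x,z_{i+2},\dots,z_N)$ with $\chi(x)>0$. Consider the compact set
\[\tilde Z=\{(x,z)\in Q: x\in S,\ \Psi(x,z,w)=0\text{ for some }w\text{ with }|w-\bar z_{i+1}|\le1\}.\]
It has finite fibers over $(x,z_{i+2},\dots,z_N)$. Where $\chi>0$ this follows from the choice just made, and where $\chi=0$ from the finiteness of $f$ over $U$.

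By Lemma \ref{poly}(i) we can approximate $\bar z_{i+1}$ on $\tilde Z$ by a polynomial which is holomorphic in $z_1,\dots,z_{i+1}$. A cutoff function gives a smooth function $\sigma$ which equals this polynomial near $\tilde Z$ and is close to $\bar z_{i+1}$ everywhere. We can arrange that $|\sigma-\bar z_{i+1}|\le1$ and that $|\Psi(x,z,\sigma)-\phi|<\eta$ on $Q$. Replace $\phi$ by
\[\phi+\lambda\cdot(\Psi(x,z,\sigma)-\phi).\]
The new section is unchanged where $\chi=0$. Its zeros over $S$ lie in $Q'$, where it equals $\Psi(x,z,\sigma)$. Hence they lie in $\tilde Z$, and $(P_{i+1})$ holds.

\quad (c) {\it Making $\phi$ holomorphic in $x$.} Now $(P_N)$ holds, and $\phi$ is still the original section over $U$. By Lemma \ref{poly}(ii), on a compact neighborhood $Q$ of $Z$ it is a uniform limit of polynomials in $z$ whose coefficients are continuous in $x$. We can make the coefficients holomorphic near $A$. Indeed, for a slightly larger sublevel set $A'\subset U$, the set $f^{-1}(A')$ is holomorphically convex in $U\times\C^N$. So by the Oka--Weil theorem, $\phi$ is a uniform limit on a fixed neighborhood of this set of polynomials in $z$ with coefficients in $\cO(U)$. Shrink $Q$ and patch the two approximations with a cutoff function of $x$. Choose $Q'$ and $\lambda$ for this $Q$ as in (b).

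Apply the approximation in (C) to the coefficients, add a small generic constant vector, and apply $\Pi(z)$. We get a holomorphic section $\psi$ of $\cE$ near $S\times\Theta$, transverse to zero and as close to $\phi$ as we like on the part of $Q$ over $S$. Put
\[\phi'=\phi+\lambda\,\lambda'(x)(\psi-\phi),\]
where $\lambda'$ equals $1$ near $S$ and is supported sufficiently close to $S$. Over a neighborhood of $S$ the zeros of $\phi'$ lie in $Q'$, where $\phi'=\psi$. They form a complex manifold of dimension $n-1$ which is proper over that neighborhood. Its fibers are compact analytic subsets of $\C^N$, hence finite. After a perturbation away from $S$, the section $\phi'$ therefore defines a cycle which is holomorphic near $S$.

Over $\Int A$, the original section and $\psi$ are holomorphic and uniformly close on $Q'$. So over a neighborhood of $M$ their linear homotopy is already transverse to zero. Its zero sets there are holomorphic graphs over $Y$ with respect to $q$, arbitrarily close to $Y$. Thus the cobordism can be made $\epsilon$-small over $M$.
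\hfill $\Box$

\medskip
{\bf Proof of Theorem \ref{realize}.}
Represent $\xi$ by a cycle. By transversality we may assume that its image misses $x_0$. Take $\rho$ as in (C), with its minimum at $x_0$. Exhaust $\Omega$ by regular sublevel sets $M_0,M_1,\dots$, with $x_0\in M_0$ and $M_i\subset\Int M_{i+1}$, such that the cycle is empty over a neighborhood of $M_2$. Call this cycle $(Y_2,f_2,\kappa_2)$. Choose $\epsilon_i>0$ for $i\ge2$ with
\[\sum_{l\ge i}\epsilon_l<\min\{\operatorname{dist}(M_{i-2},\partial M_{i-1}),\ \operatorname{dist}(M_{i-1},\partial M_i)\}.\]

Suppose that $Y_i$ is holomorphic near $M_i$. Then it is holomorphic near a slightly larger sublevel set. By (B) and (C) we can pass from that set to a set containing $M_{i+1}$ by finitely many applications of Lemmas \ref{bump} and \ref{handle}. All the intermediate sets contain a fixed neighborhood of $M_i$. We obtain a cycle $Y_{i+1}$, holomorphic near $M_{i+1}$, and a cobordism from $Y_i$ to $Y_{i+1}$ which is $\epsilon_i$-small over $M_i$.

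Put $G_i=f_i^{-1}(\Int M_{i-1})$. The cobordism identifies $G_i$ biholomorphically with a relatively compact open subset of $G_{i+1}$, compatibly with the maps to $K$. Let $Y=\bigcup G_i$, and let $a$ be the class defined by the resulting map $Y\to K$. The maps $f_i$ converge locally uniformly to a holomorphic map $f:Y\to\Omega$. If $y\in G_{l+1}\setminus G_l$, then $f_l(y)$ is defined and lies outside $\Int M_{l-1}$, so $f(y)\notin M_{l-2}$. Hence
\[f^{-1}(M_{i-2})\subset G_i,\]
and $f$ is proper. Its fibers are finite, because $G_i$ contains no compact analytic subset of positive dimension. Its image misses $x_0$, because $G_2$ is empty.

Finally, concatenate the cobordisms over time intervals which accumulate at $t=1$, and add $Y$ at $t=1$. The product structures make the result an oriented topological manifold with boundary, with a map to $K$. The estimate above shows that its map to $\Omega\times[0,1]$ is continuous and proper. Therefore $f_*a=\xi$.
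\hfill $\Box$

\medskip
{\bf Proof of Theorem \ref{main}.}
The implication (b)$\Rightarrow$(a) follows from (\ref{eq:les}), and (a)$\Rightarrow$(c) is Proposition \ref{necessary}. Assume (c). Embed $X$ as a closed submanifold of some $\C^m$ with $m\ge2$. Choose a connected Stein neighborhood $\Omega$ with a retraction $r:\Omega\to X$. Apply Theorem \ref{realize} to $r^*c(\alpha)\in T^{p+1}(\Omega)$ and a point $x_0\in X$. The image $D'$ of the resulting map $f$ is a hypersurface which does not contain $X$. Put $D=D'\cap X$.

The class $B_f(a)$ comes from $H^{p-1}(\Omega,\cD_{D'})$. Meromorphic functions whose zeros and poles lie in $D'$ can be restricted to $X$. So we can restrict this class, compatibly with $\delta$, to a class
\[a'\in H^{p-1}(X,\cD_D)=H^{p-1}(\tilde D,\Z).\]
By Lemma \ref{pieces}(ii), $c(\delta B(a'))=(f_*a)|_X=c(\alpha)$. Since $H^p(X,\cO)=0$, the map $c$ is injective, and $\alpha=\delta B(a')$.
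\hfill $\Box$

\section{Consequences and Examples}

\subsection{Explicit Criteria}\label{Explicit}
\begin{corollary}\label{explicit}
Let $X$ be a Stein manifold of dimension $n$ and let $\alpha\in H^p(X,\cO^\times)$, with $p\ge2$.

(i) For $p=2$, the conditions of Theorem \ref{main} hold if and only if $c(\alpha)$ is pulled back from a generator of $H^3(SU,\Z)$. This is automatic for $n\le5$. For $n\le7$ it is equivalent to $c(\alpha)^2=0$.

(ii) For $p=3$, they hold if and only if $c(\alpha)$ is the second Chern class of a complex vector bundle with $c_1=0$.

(iii) They hold whenever $n\le2p$.

(iv) They hold for $\alpha^m$, where $m>0$ depends only on $n$ and $p$.
\end{corollary}

{\bf Proof.}
Recall that $X$ has the homotopy type of a CW complex of dimension at most $n$.

Integral classes of degree $1$ or $2$ lift to connective $K$-theory $ku$, and this theory has Gysin maps for our cycles. So for $p=2,3$, every class in $T^{p+1}(X)$ lifts to $ku^{p+1}(X)$. This group is $[X,SU]$ for $p=2$ and $[X,BSU]$ for $p=3$, and its map to $H^{p+1}(X,\Z)$ is pullback of a generator. Conversely, a map from $X$ to $SU$ or $BSU$ factors up to homotopy through a finite complex with torsion-free homology, and on such a complex the generator lifts to $MU^{p+1}$. Any class in the image of $MU^{p+1}(X)$ lies in $T^{p+1}(X)$: multiply a representing manifold by $S^{p-1}$, and let $a$ be the generator on the sphere. This proves (ii) and the first claim of (i). The homotopy groups of $SU$ are $\Z$ in degrees $3,5,7,\dots$ and zero otherwise, and its first Postnikov invariant is the square of the fundamental class. So the obstructions in (i) are $c(\alpha)^2\in H^6(X,\Z)$ and classes of degree at least $8$.

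Let $K=K(\Z,p-1)$. By the Freudenthal theorem, the stable homotopy groups $\pi_i^s(K)$ vanish for $p-1<i\le2p-3$. Hence
\[\Omega^\infty\Sigma^\infty\Sigma^2K\to K(\Z,p+1)\]
is $2p$-connected. It factors through the space representing the source of (\ref{eq:T}), which proves (iii).

On a finite complex the map in (\ref{eq:T}) is rationally surjective. Apply this to the fundamental class on a finite $(n+1)$-skeleton of $K(\Z,p+1)$, and pull back to $X$. This proves (iv).
\hfill $\Box$

\begin{ex}\label{milnor}\rm
Let $p\ge2$. Let $X$ be the product of the complements of smooth quadrics in $\mathbb P^2,\mathbb P^4,\dots,\mathbb P^{2^p}$. It is an affine manifold which is homotopy equivalent to $\prod_{i=1}^p\R\mathbb P^{2^i}$. Let $x_i\in H^1(X,\Z/2)$ be the generator from the $i$-th factor, and let $\alpha$ be the image of $x_1\cdots x_p$ under $\Z/2=\{\pm1\}\subset\cO^\times$. We show that $\alpha$ is not meromorphically trivial.

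The Milnor operations $Q_s$ are derivations of odd degree, with $Q_sx=x^{2^{s+1}}$ for $x$ of degree one. They kill Thom classes of complex bundles, so they commute with our Gysin maps. Every mod $2$ class $y$ of degree $j\ge1$ satisfies
\[Q_1\cdots Q_j\,y=(Q_0\cdots Q_{j-1}\,y)^2.\]
Indeed, by Serre \cite{Se} it suffices to check this on $y=y_1\cdots y_j$ with each $y_i$ of degree one. There both sides equal $\det(y_i^{2^{s+1}})_{1\le i,s\le j}$. Since $Q_0$ kills integral classes and the $Q_s$ commute, $Q_1\cdots Q_{p-1}$ kills the reduction of every class in $T^{p+1}(X)$. But $c(\alpha)$ reduces to $Q_0(x_1\cdots x_p)$, and
\[Q_1\cdots Q_{p-1}Q_0(x_1\cdots x_p)=\det(x_i^{2^s})_{1\le i,s\le p}=x_1^2x_2^4\cdots x_p^{2^p}\ne0.\]
Now apply Proposition \ref{necessary}. For $p=2$ we have $\dim X=6$, so the bound five in Corollary \ref{explicit}(i) is sharp.

One can replace the $i$-th factor by a Godeaux--Serre variety with a class $x_i\in H^1(-,\Z/2)$ such that $x_i^{2^i}\ne0$ (see \cite{AH}). The determinant then still has a non-zero K\"unneth component. So there are also projective examples, for every $p\ge2$.
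\end{ex}

\subsection{Surfaces and Compact Manifolds}
\

{\bf Proof of Theorem \ref{top}.}
The case $n=1$ is classical, so let $n\ge2$. Let $\alpha\in H^p(X,\cO^\times)$ with $p\ge n$.

\quad (a) We first find $L$, $f$ and $a$ as in Lemma \ref{pieces} with $f_*a=c(\alpha)$. The Poincar\'e dual of $c(\alpha)$ has dimension $2n-p-1\le n-1$. If $n=2$, it is represented by a properly embedded oriented real analytic curve, or by a discrete set with multiplicities. Take for $L$ an immersed complexification of the curve, or a union of small discs, and for $a$ the dual class in $L$.

If $X$ is compact, the dual class comes from the $(n-1)$-skeleton of a triangulation. By the theorems of Eliashberg and Gompf, this skeleton is homotopy equivalent to a Stein manifold of dimension $n-1$. By \cite[Theorem 1.1]{FS}, a continuous map from a Stein manifold to a complex manifold is homotopic to a holomorphic map, after replacing the source by a homeomorphic Stein manifold. So the dual class is the image of a compact cycle under a holomorphic map $f:L\to X$, with $L$ Stein of dimension $n-1$. The graph of $f$ has a Stein neighborhood. Hence, on a relatively compact neighborhood of the cycle, $f$ belongs to a holomorphic family which varies its jets of any given order submersively. By (D) and Sard's theorem a generic member has discrete fibers. Replace $L$ by this neighborhood and $f$ by this member, and let $a\in H^{p-1}_c(L,\Z)$ be dual to the cycle.

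After dividing $\alpha$ by $\delta B_f(a)$, we may assume that $c(\alpha)=0$. Then $\alpha$ comes from $H^p(X,\cO)$. This group vanishes if $p>n$, and also if $p=n$ and $X$ is non-compact, by Malgrange's theorem.

\quad (b) It remains to treat $H^n(X,\cO)$ for compact $X$. We imitate Jacobi inversion. Take a chart $P=\{|z_i|<2\text{ for all }i\}$. The $n$ sets $P\cap\{|z_i|>1\}$ cover the complement in $P$ of the closed unit polydisc $\Delta$. Let $P^*$ be their intersection. For each abelian sheaf $\mathcal F$ there is a natural map
\[\partial:\mathcal F(P^*)\to H^{n-1}(P\setminus\Delta,\mathcal F)\to H^n_\Delta(X,\mathcal F)\to H^n(X,\mathcal F),\]
which kills sections that extend to $P$. For $h\in\cO(P^*)$, the Serre pairing of $\partial h$ with a holomorphic $n$-form $\omega$ is a non-zero constant times $\int_{|z_i|=3/2}h\omega$. Polynomials in the $1/z_i$ detect all the Taylor coefficients of $\omega$. So some finite dimensional space $V$ of them maps onto $H^n(X,\cO)$.

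The map $h\mapsto\partial\log(1+h)$ is defined near $0\in V$ and is a submersion at $0$. Its image therefore contains a neighborhood of $0$ in $H^n(X,\cO)$. Since $1+h$ is meromorphic on $P$, the exponential of $\partial\log(1+h)$ is meromorphically trivial. A subgroup of a vector space which contains a neighborhood of $0$ is the whole space.
\hfill $\Box$

\subsection{The Question of Ballico and Ben-Bassat}\label{Question}
It is asked in \cite{BB} whether $H^1(X,\cD)$ can contain classes which do not arise through $B$ from any divisor, especially when $X$ has no divisors. It can. A generic two-dimensional complex torus $X$ has no divisors, and $H^2(X,\cO^\times)$ surjects onto $H^3(X,\Z)\cong\Z^4$. By Theorem \ref{top}, the map $\delta:H^1(X,\cD)\to H^2(X,\cO^\times)$ is nevertheless onto. Such classes also occur on projective manifolds, where they can be detected in rational cohomology.

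\begin{ex}\rm
This example is modeled on Grothendieck's \cite{Gr}. Let $\tau_1,\tau_2$ be algebraically independent numbers with arguments in $(0,\pi/2)$, and put $\tau_3=\tau_1\tau_2$. Let $E_i=\C/(\Z+\tau_i\Z)$ and $X=E_1\times E_2\times E_3$. The lattice vectors
\[v_1=(\tau_1,0,-\tau_3),\qquad v_2=(1,\tau_2,0),\qquad v_3=(0,1,1)\]
satisfy $v_1-\tau_1v_2+\tau_3v_3=0$, so they span a complex plane. Its quotient $L$ by the $v_i$ has an immersion $f:L\to X$. Let $a\in H^1_c(L,\Z)$ be dual to the real three-torus in $L$, and put $\alpha=\delta B_f(a)$.

Expanding $v_1\wedge v_2\wedge v_3$ shows that $c(\alpha)$ has a non-zero component in $W=\bigotimes_iH^1(E_i,\mathbb Q)$. The $E_i$ are pairwise non-isogenous and have no complex multiplication, so the Hodge group of $X$ is $SL_2^3$ \cite{Im}. Hence the Hodge structure $W$ is irreducible, and $W^{3,0}\ne0$. The classes coming from a divisor lie in a sub-Hodge structure of type $(2,1)+(1,2)$, which must project to zero in $W$. So $\alpha$ is meromorphically trivial, but no positive power of it comes from a divisor.
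\end{ex}

\section{Local Analysis}
Near a pseudoconcave boundary there is an analytic obstruction to meromorphic triviality, in addition to the topological one.

\medskip
{\bf Proof of Theorem \ref{local}.}
It suffices to treat $n=p+1$. For larger $n$, pull the example back to its product with $\C^{n-p-1}$. A meromorphic trivialization there involves countably many meromorphic functions, so it would restrict to a generic slice.

Let $X$ be the complement in $\C^n$ of the closed unit polydisc $\Delta$, covered by the $n$ sets $\{|z_i|>1\}$. Put $I=[-1,1]^n$. The function
\[h(z)=\int_I\frac{x_1\log(1-x_1/z_1)}{(z_2-x_2)\cdots(z_n-x_n)}\,dx\]
is holomorphic on the intersection of these sets. So $e^h$ defines a class $\alpha\in H^{n-1}(X,\cO^\times)$ with $c(\alpha)=0$. Since $\int_{-1}^1x_1dx_1=0$, we have $\partial h/\partial z_1=\int_Ix_1\prod_i(z_i-x_i)^{-1}dx$. Thus for every polynomial $G$,
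\begin{equation}\label{eq:moment}
\int_{|z_i|=2}G\,dh\wedge dz_2\wedge\dots\wedge dz_n=(2\pi i)^n\int_Ix_1G(x)\,dx.
\end{equation}

Suppose that $\alpha^m$ is meromorphically trivial for some $m>0$. By Lemma \ref{pieces}, $\alpha^m=\delta B_f(a)$. Let $F:L'\to X$ be the composition of $f$ with a resolution $L'\to L$. Represent the pullback of $a$ by a closed $(n-2)$-form $\theta$ whose support is proper over $X$. By the Poincar\'e--Lelong formula, $d\log$ maps the sequence $\cO^\times\to\cM^\times\to\cD$ to the start of the Dolbeault resolution of $\Omega^1$ by currents. It sends a divisor to a constant times its current of integration. Pushing forward the $(0,*)$-parts of forms on $L'$ is a map of complexes which extends this map on $f_!\Z$. Hence
\[m[dh]=d\log\alpha^m\in H^{n-1}(X,\Omega^1)\]
is represented by a constant multiple of the current $F_*(\theta^{0,n-2})$.

Let $\chi$ have compact support in $\C^n$ and equal $1$ near $\Delta$. Pair this class with the $\bar\partial$-closed form $\bar\partial\chi\wedge G\,dz_2\wedge\dots\wedge dz_n$, which has compact support in $X$. In \v Cech terms the result is a non-zero constant times (\ref{eq:moment}). Therefore there are a compact set $Q\subset L'$ and a constant $C_0$ such that, for all polynomials $G$,
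\begin{equation}\label{eq:bound}
\Big|\int_Ix_1G(x)\,dx\Big|\le C_0\sup_Q|G\circ F|.
\end{equation}

We finish with Siegel's counting argument. Choose finitely many relatively compact coordinate unit balls in $L'$ whose concentric balls of radius $1/2$ cover $Q$. Since $\dim L'=n-1$, there is $\eta>0$ with the following property. For all large $d$ there is a polynomial $P\ne0$ of degree at most $d$ such that $P\circ F$ vanishes to order $k\ge\eta d^{n/(n-1)}$ at all the centers. Normalize $P$ by $\int_Ix_1^2|P|^2dx=1$. Expanding $z_1P$ in Legendre polynomials and using the maximum principle shows that $|P|\le C^d$ on any fixed compact subset of $\C^n$, with $C$ independent of $d$. By the Schwarz lemma, $|P\circ F|\le2^{-k}C^d$ on $Q$. Taking $G(z)=z_1P(z)\overline{P(\bar z)}$ in (\ref{eq:bound}) gives $1\le2^{-k}C_1^d$ for a constant $C_1$. This is false for large $d$.
\hfill $\Box$

\section{Open Questions}
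We have not determined the meromorphically trivial classes on a compact manifold in the range $2\le p<n$. There we have only the necessary condition of Proposition \ref{necessary}. Is every topologically trivial gerbe on a projective threefold meromorphically trivial? Does every gerbe on a projective manifold have a meromorphically trivial power? Does a generic complex torus of dimension at least three carry any non-trivial gerbe which is meromorphically trivial?

\begin{thebibliography}{CKL}
\bibitem[AH]{AH} M. Atiyah and F. Hirzebruch, {\it Analytic cycles on complex manifolds}, Topology 1 (1962).
\bibitem[BB]{BB} E. Ballico and O. Ben-Bassat, {\it Meromorphic line bundles and holomorphic gerbes}, arXiv:1101.2216.
\bibitem[Be]{Be} O. Benoist, {\it \'Etale cohomology of Stein algebras}, arXiv:2604.05625.
\bibitem[BH]{BH} O. Benoist and J. Hotchkiss, {\it The Brauer group of a Stein algebra}, arXiv:2602.21024.
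\bibitem[BO]{BO} O. Benoist and J. C. Ottem, {\it Two coniveau filtrations}, Duke Math. J. 170 (2021).
\bibitem[Br]{Br} J.-L. Brylinski, {\it Holomorphic gerbes and the Beilinson regulator}, Ast\'erisque 226 (1994).
\bibitem[CKL]{CKL} X. Chen, M. Kerr and J. Lewis, {\it The sheaf of nonvanishing meromorphic functions in the projective algebraic case is not acyclic}, C. R. Math. 348 (2010).
\bibitem[CG]{CG} M. Cornalba and P. Griffiths, {\it Analytic cycles and vector bundles on non-compact algebraic varieties}, Invent. Math. 28 (1975).
\bibitem[F]{F} F. Forstneri\v c, {\it Stein Manifolds and Holomorphic Mappings}, 2nd ed., Springer, 2017.
\bibitem[FR]{FR} F. Forstneri\v c and T. Ritter, {\it Oka properties of ball complements}, Math. Z. 277 (2014).
\bibitem[FS]{FS} F. Forstneri\v c and M. Slapar, {\it Stein structures and holomorphic mappings}, Math. Z. 256 (2007).
\bibitem[FSS]{FSS} F. Forstneri\v c, J. Smrekar and A. Sukhov, {\it On the Hodge conjecture for $q$-complete manifolds}, Geom. Topol. 20 (2016).
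\bibitem[Gr]{Gr} A. Grothendieck, {\it Hodge's general conjecture is false for trivial reasons}, Topology 8 (1969).
\bibitem[Im]{Im} H. Imai, {\it On the Hodge groups of some abelian varieties}, Kodai Math. Sem. Rep. 27 (1976).
\bibitem[Q]{Q} D. Quillen, {\it Elementary proofs of some results of cobordism theory using Steenrod operations}, Adv. Math. 7 (1971).
\bibitem[Sg]{Sg} G. Segal, {\it The topology of spaces of rational functions}, Acta Math. 143 (1979).
\bibitem[Se]{Se} J.-P. Serre, {\it Cohomologie modulo 2 des complexes d'Eilenberg--MacLane}, Comment. Math. Helv. 27 (1953).
\bibitem[To]{To} B. Totaro, {\it Torsion algebraic cycles and complex cobordism}, J. Amer. Math. Soc. 10 (1997).
\bibitem[Tg]{Tg} J.-C. Tougeron, {\it Id\'eaux de fonctions diff\'erentiables}, Springer, 1972.
\end{thebibliography}
\end{document}
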